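\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\h}{\mathbb{H}}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}

\title{Sharp curvature bounds for laminations in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a surface lamination in a hyperbolic 3-manifold of finite volume, and a complementary region which is not an interval bundle. We show that the leaves bounding this region have noncyclic fundamental group provided all principal curvatures are at most $\sqrt{(2\sqrt7-5)/3}=0.3117\ldots$ in absolute value, and that no larger constant will do. This determines the best constant in a theorem of Breslin. We also show that the best constant for a nontrivial fundamental group is $1$, and for every $n\ge3$ we find the exact curvature threshold above which an ideal $n$-gon bundle can be a complementary region in a closed manifold.
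\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zeghib \cite{Zeghib}, a lamination of a closed hyperbolic 3-manifold by totally geodesic surfaces consists of finitely many closed leaves. Breslin \cite{Breslin} studied what remains of this when the principal curvatures only lie in $(-\delta,\delta)$. For laminations in finite volume manifolds with no interval bundle among their complementary regions, he proved that boundary leaves have nontrivial fundamental group if $\delta<1$, and noncyclic fundamental group if $\delta$ is at most an unspecified constant $\delta_0>0$. Here we find the exact range of both statements.

For $n\ge3$, define $\delta_n\in(0,1)$ by
\[
\frac{\sqrt{1-\delta_n^2}}{1+\delta_n^2}=\sin\frac{\pi}{n}.
\]
These numbers increase to $1$, and the first two are
\[
\delta_3=\sqrt{\frac{2\sqrt7-5}{3}}=0.3117\ldots,\qquad \delta_4=\sqrt{\sqrt5-2}=0.4858\ldots.
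\]
Our results are the following.

\begin{thm}\label{thm1}
Let $\LL$ be a codimension-one lamination in a finite volume hyperbolic 3-manifold, with principal curvatures in $[-1,1]$. If a complementary region $C$ is not an interval bundle, then no boundary leaf of $C$ is simply connected.
\end{thm}

\begin{thm}\label{thm2}
Let $\LL$ be a codimension-one lamination in a finite volume hyperbolic 3-manifold, with principal curvatures in $[-\delta_3,\delta_3]$. If a complementary region $C$ is not an interval bundle, then no boundary leaf of $C$ has cyclic fundamental group.
\end{thm}

\begin{thm}\label{thm3}
Let $n\ge3$ and $\delta>0$. The following are equivalent.
\begin{enumerate}
\item $\delta>\delta_n$.
\item Some closed hyperbolic 3-manifold contains a codimension-one lamination which has principal curvatures in $[-\delta,\delta]$ and has an ideal $n$-gon bundle over the circle as a complementary region.
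\end{enumerate}
When $\delta>\delta_n$, one can also arrange that the principal curvatures lie in $(-\delta,\delta)$, that no complementary region is an interval bundle, and that the boundary leaves of the $n$-gon bundle are annuli.
\end{thm}

Taking $n=3$, we see that \cite[Theorem 2]{Breslin} holds with the constant $\delta_0$ if and only if $\delta_0\le\delta_3$. In particular it does not extend to all $\delta_0<1$. The constant in Theorem \ref{thm1} is also optimal, by an easy example below. Theorems \ref{thm1} and \ref{thm2} assume nothing about the complementary regions other than $C$.

\section{Examples}

Throughout, $M=\h^3/\Gamma$ is a complete hyperbolic 3-manifold and leaves are smooth. The metric completion of a complementary region is a 3-manifold whose boundary components cover leaves, the \emph{boundary leaves} of the region. The region is an \emph{interval bundle} if its completion is a $[0,1]$-bundle over a surface without boundary.

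We use two standard facts, which go back to Thurston \cite{tnotes} and Epstein \cite{Epstein}; see also \cite{Leininger} and \cite[Section 4]{ES}. Let $P$ be a complete connected immersed surface in $\h^3$, with principal curvatures $k_1,k_2$.

\smallskip
\noindent\textbf{(F1)} \emph{If $|k_i|\le1$, then $P$ is a properly embedded plane and its normal exponential map $P\times\R\to\h^3$ is a diffeomorphism.}
\smallskip

Indeed, this map stretches the principal directions by $\cosh t-k_i\sinh t\ge e^{-|t|}$, so it pulls back a complete metric and is a covering. The $\R$-coordinate is then the signed distance to $P$. Hence every point of a closed side of $P$ lies in a closed horoball contained in that side. A leaf with $|k_i|\le1$ therefore lifts to a plane, whose stabilizer in $\Gamma$ is the fundamental group of the leaf.

\smallskip
\noindent\textbf{(F2)} \emph{If $|k_i|\le\delta<1$, then $P$ has pinched negative curvature and is quasi-isometrically embedded.}
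\smallskip

Writing $\bd_\infty P$ for the set of ideal limit points of $P$, it follows that $P\cup\bd_\infty P$ is a closed disc. It also follows that each point of $P$ is within a uniformly bounded distance of a geodesic of $\h^3$ with both endpoints in $\bd_\infty P$.

\medskip
\noindent\textit{Simply connected leaves with curvature close to $1$.}
Given $\delta>1$, choose $R$ with $\coth R<\delta$. By residual finiteness, some closed hyperbolic 3-manifold contains an embedded closed ball of radius $R$. Its boundary is a lamination with principal curvatures in $(-\delta,\delta)$, and neither complementary region is an interval bundle. So the interval in Theorem \ref{thm1} cannot be enlarged.

\medskip
\noindent\textit{Boundary leaves of rank two.}
The Whitehead link complement contains an embedded totally geodesic thrice-punctured sphere \cite{Adams}. Its complement is not an interval bundle, because a Fuchsian lattice preserves only one totally geodesic plane. So the fundamental group in Theorem \ref{thm2} can have rank two even when the curvature vanishes. The hypothesis on $C$ cannot be dropped either \cite[Section 2]{Breslin}.

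\medskip
\noindent\textit{Stable laminations.}
Breslin observed that the quasi-isometric laminations of Cannon and Thurston \cite{CT}, which come from suspensions of pseudo-Anosov maps, cannot have arbitrarily small curvature. An $n$-pronged singularity gives an ideal $n$-gon bundle in the complement. By Theorem \ref{thm3}, every smooth lamination isotopic to such a stable lamination has a principal curvature exceeding $\delta_n$ in absolute value. Thus a curvature bound less than $1$ bounds the number of prongs. We do not know whether these laminations can have curvature bounded by a constant less than $1$ at all.

\medskip
\noindent\textit{Small curvature laminations with annular boundary leaves.}
The examples for Theorem \ref{thm3} start from $n$ totally geodesic surfaces which meet at equal angles along their common boundary. Rounding the corners gives a branched surface, and a bi-invariant order on a surface group gives a suitable lamination carried by it. The details are in Section \ref{sec3}. The idea of smoothing a union of totally geodesic surfaces into a branched surface appears in an example of Leininger described in \cite[Section 2]{Breslin}. That section also uses left orders to build foliated bundles with small curvature.

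\section{Proof of Theorem \ref{thm1}}

Let $M$ have finite volume, let $\LL$ have principal curvatures in $[-1,1]$, and let $U\subset\h^3$ be a component of the preimage of a complementary region $C$. Every lifted leaf is a separating plane. So $U$ is the complement of a family of pairwise disjoint sets $H_i$, where $H_i$ is a closed side of a lifted leaf $P_i$. The completion of $C$ is the quotient of $\overline U=U\cup\bigcup P_i$ by the stabilizer of $U$.

Two horoballs at distance $\epsilon$ from a point $x$, whose centres subtend an angle $\varphi$ at $x$, are disjoint only if $e^\epsilon\sin(\varphi/2)>1$. Since each $H_i$ is a union of horoballs, the family $\{H_i\}$ is locally finite. Among any three directions, two make an angle of at most $2\pi/3$, and $e^{1/10}<2/\sqrt3$. Therefore
\begin{equation}\label{three}
\text{no ball of radius $1/10$ meets three of the $H_i$.}
\end{equation}
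This is an explicit form of a separation property used in \cite[Lemma 5.4]{Leininger} and \cite{Breslin}.

Fix one of the $P_i$ and call it $P$. Write $H$ for its side and $\Gamma_P$ for its stabilizer in $\Gamma$. For $p\in P$, let $h(p)\in(0,\infty]$ be the distance from $p$ to the union of the other $H_i$. The first lemma is a version of Breslin's ball packing argument.

\begin{lem}\label{thin}
If $\xi\in\bd_\infty P$ is not a limit point of $\Gamma_P$, then $h(p)\to0$ as $p\to\xi$.
\end{lem}

\begin{proof}
Suppose that $p_k\to\xi$ and $h(p_k)\ge\eta>0$. As $\Gamma_P$ is discrete and torsion-free, $\xi$ has a half-space neighbourhood $W$ which is disjoint from its translates by nontrivial elements of $\Gamma_P$. After passing to a subsequence, the $\eta$-balls about the $p_k$ are disjoint and lie in $W$.

Let $b_k$ be the open ball of radius $\eta/4$ tangent to $P$ at $p_k$ on the side of $U$. By (F1) it misses $H$. Its points are less than $\eta/2$ from $p_k$, and so more than $\eta/2$ from every other $H_i$. Thus $b_k\subset U$, and $P$ is the unique component of $\bd U$ nearest to any point of $b_k$.

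If $g\in\Gamma$ and $gb_k$ meets $b_l$, it follows that $gU=U$, that $gP=P$, and that $d(gp_k,p_l)<\eta$. This forces $g=1$ and $k=l$. So the $b_k$ embed disjointly in $M$, which is impossible in finite volume.
\end{proof}

\begin{lem}\label{product}
If $P$ lies in a bounded neighbourhood of another component $P'$ of $\bd U$, then $C$ is an interval bundle.
\end{lem}

\begin{proof}
Suppose that $d(p,P')\le m$ for all $p\in P$. Let $H'$ be the $H_i$ bounded by $P'$, and let $\rho,\rho'$ be the signed distances to $P,P'$, positive in $H,H'$. The set $\{\rho'<-m\}$ misses $P$, and it is connected by (F1). Every $H_i\ne H'$ meets this set, because it contains a horoball disjoint from $H'$. Hence the set lies in $H$, and there is no third $H_i$. In particular $P'$ lies in a bounded neighbourhood of $P$. By symmetry, every normal ray leaving $P$ towards $U$ eventually enters $H'$.

Along such a ray, $\rho'-\rho$ is negative at first and positive eventually. Its derivative is $1-\langle\nabla\rho,\nabla\rho'\rangle\ge0$. The derivative cannot vanish where $\rho=\rho'$, since the common gradient line would then lead to a point of $P\cap P'$. So each ray crosses $\Sigma=\{\rho=\rho'\}$ exactly once, and transversely. The normal segments from $P$ to $\Sigma$ fill out $\{\rho'\le\rho\le0\}$, and those from $P'$ to $\Sigma$ fill out $\{\rho\le\rho'\le0\}$. Together they give a fibration of $\overline U$ by intervals over $\Sigma$. It is invariant under the stabilizer of $U$, which acts freely and properly on $\Sigma$, so it descends to the completion of $C$.
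\end{proof}

Now suppose that $P$ covers a simply connected leaf, so that $\Gamma_P$ is trivial. By Lemma \ref{thin}, $h<1/10$ outside a compact disc in $P$. By \eqref{three}, the open sets $\{p\in P: d(p,H_i)<1/10\}$, for $H_i\neq H$, are pairwise disjoint. The complement of the disc is connected, so it lies in one of them. Lemma \ref{product} then shows that $C$ is an interval bundle. This proves Theorem \ref{thm1}.\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

We work in the hyperboloid model, where $\langle x,x\rangle=-1$. A unit spacelike vector $\nu$ determines the half-space $K(\nu)=\{y:\langle y,\nu\rangle\ge0\}$, whose closed $r$-neighbourhood is $\{y:\langle y,\nu\rangle\ge-\sinh r\}$. If $\delta=\tanh r$, then $\sqrt{1-\delta^2}/(1+\delta^2)=\cosh r/\cosh2r$, and this is a decreasing function of $\delta$. Hence
\begin{equation}\label{threshold}
\delta>\delta_n\quad\Longleftrightarrow\quad \cosh r<\cosh 2r\,\sin(\pi/n),
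\end{equation}
with equality on one side exactly when there is equality on the other.

We begin with a familiar comparison with equidistant surfaces, in a form suited to our purpose.

\begin{lem}\label{convex}
Let $P$ be a complete plane with $|k_i|\le\tanh r$, and let $\rho$ be a signed distance to $P$. Put $u=\sinh(\rho-r)$ and $\nu_x=\nabla u(x)-u(x)x$. Then $\nu_x$ is a unit spacelike vector and
\[
u(y)\ge\langle y,\nu_x\rangle\qquad\text{for all }x,y\in\h^3.
\]
The sets $\{\rho\le r\}$ and $\{\rho\ge-r\}$ are convex. In particular, $|\rho|\le r$ on every geodesic with both endpoints in $\bd_\infty P$.
\end{lem}

\begin{proof}
We have $\langle\nu_x,\nu_x\rangle=|\nabla u|^2-u^2=1$. On the level surfaces of $\rho$, the eigenvalues of $\Hess\rho$ satisfy the Riccati equation $k'=1-k^2$ along normal geodesics. So they have the form $\tanh(\rho+a)$ with $|a|\le r$, and they are at least $\tanh(\rho-r)$. It follows that $u''\ge u$ along every unit speed geodesic. Writing $f=u''-u\geq 0$, we get for $s\ge0$
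\[
u(s)-u(0)\cosh s-u'(0)\sinh s=\int_0^s\sinh(s-t)f(t)\,dt\ge0.
\]
For the geodesic from $x$ to $y$, this is the stated inequality.

Since $u''\ge u$, the function $u$ has no positive interior maximum on a geodesic segment. Thus $\{\rho\le r\}=\{u\le0\}$ is convex, and the same holds with $-\rho$ in place of $\rho$. Both sets are closed and contain $P$, which gives the last claim.
\end{proof}

The next lemma is the source of the constants $\delta_n$.

\begin{lem}\label{sharp}
Let $n\ge3$ and $0<\delta<1$. Let $P_1,\dots,P_n$ be complete planes with principal curvatures in $[-\delta,\delta]$ which have pairwise disjoint closed sides $H_1,\dots,H_n$. If the circles $\bd_\infty P_i$ have two points in common, then $\delta>\delta_n$.
\end{lem}

\begin{proof}
Write $\delta=\tanh r$. Let $x(t)=\cosh t\,o+\sinh t\,e$ be the geodesic joining the two common points. Fix $i$, and apply Lemma \ref{convex} to $P_i$ with $\rho$ positive in $H_i$. The function $\phi(t)=u(x(t))$ takes values in $[-\sinh2r,0]$. So $\phi(t)/\cosh t$ tends to $0$ as $t\to\pm\infty$, and has a critical point $t_0$.

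Let $\nu=\nu_{x(t_0)}$. Then $\langle\nu,x(t_0)\rangle=\phi(t_0)$ and $\langle\nu,x'(t_0)\rangle=\phi'(t_0)$. Since $e=\cosh t_0\,x'(t_0)-\sinh t_0\,x(t_0)$, we obtain
\[
\langle\nu,e\rangle=\phi'(t_0)\cosh t_0-\phi(t_0)\sinh t_0=0,\qquad
\langle\nu,o\rangle=\frac{\phi(t_0)}{\cosh t_0}\in[-\sinh2r,0].
\]
Thus $\nu=\sinh d\,o+\cosh d\,w_i$, where $0\le d\le2r$ and $w_i$ is a unit vector orthogonal to $o$ and $e$. By Lemma \ref{convex}, $H_i=\{u\ge-\sinh r\}$ contains the closed $r$-neighbourhood of $K(\nu)$. Increasing $d$ shrinks $K(\nu)$. Hence $H_i$ contains the closed $r$-neighbourhood of $K(\nu_i)$, where
\[
\nu_i=\sinh2r\,o+\cosh2r\,w_i .
\]

The vectors $w_1,\dots,w_n$ lie on one circle, so two of them, say $w_1$ and $w_2$, make an angle $\varphi\le2\pi/n$. Since $H_1$ and $H_2$ are disjoint, the distance between $K(\nu_1)$ and $K(\nu_2)$ exceeds $2r$. Therefore
\[
\cosh2r<-\langle\nu_1,\nu_2\rangle=\sinh^22r-\cosh^22r\cos\varphi=2\cosh^22r\,\sin^2(\varphi/2)-1.
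\]
This gives $\cosh r<\cosh2r\,\sin(\pi/n)$, and we conclude by \eqref{threshold}.
\end{proof}

Now let $\LL$ and $C$ be as in Theorem \ref{thm2}, and keep the notation of the previous section. Suppose that $\Gamma_P$ is cyclic. It is nontrivial by Theorem \ref{thm1}, so its limit set $\Lambda$ consists of one or two points of the circle $\bd_\infty P$.

Let $J$ be a component of $\bd_\infty P\setminus\Lambda$. By (F2) and Lemma \ref{thin}, each $\xi\in J$ has a half-disc neighbourhood in $P\cup\bd_\infty P$ on whose intersection with $P$ we have $h<1/10$. By \eqref{three} and connectedness, a single component $P_\xi\ne P$ of $\bd U$ is within $1/10$ of every point of that intersection. In particular $\xi\in\bd_\infty P_\xi$. By \eqref{three} again, $P_\xi$ is a locally constant function of $\xi$. So it is one plane $P_J$, and $\overline J\subset\bd_\infty P_J$.

Suppose first that $P_J$ is the same plane $P'$ for every $J$, as is automatic when $\Lambda$ is one point. Then $\bd_\infty P\subset\bd_\infty P'$. By (F2) and Lemma \ref{convex}, $P$ lies in a bounded neighbourhood of $P'$. Lemma \ref{product} shows that $C$ is an interval bundle, contrary to hypothesis.

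Otherwise $\Lambda$ has two points, and the two arcs $J,J'$ give different planes. Then $P$, $P_J$ and $P_{J'}$ have pairwise disjoint closed sides, and all three ideal boundaries contain $\Lambda$. This contradicts Lemma \ref{sharp} with $n=3$ and $\delta=\delta_3$.\hfill$\Box$

\section{Proof of Theorem \ref{thm3}}\label{sec3}

Assume (2). We may suppose that $\delta<1$. The leaves are $\pi_1$-injective, so the infinite cyclic fundamental group of the $n$-gon bundle injects into $\Gamma$. A lift of the bundle is therefore bounded by $n$ planes, all preserved by some nontrivial $g\in\Gamma$. As $M$ is closed, $g$ has two fixed points at infinity, and they lie in the ideal boundary of each plane. Lemma \ref{sharp} gives $\delta>\delta_n$.

For the converse we may suppose that $\delta_n<\delta<1$. The construction has five steps.

\medskip
\noindent\textbf{Step 1: Rounding a corner.}
Put $r=\artanh\delta_n$, so that $\cosh r=\cosh2r\,\sin(\pi/n)$. Let $\ell$ be a geodesic, and let $\Pi$ be the plane orthogonal to $\ell$ at a point $o$. Let $V\subset\Pi$ be a sector of angle $2\pi/n$ with vertex $o$, bisected by the unit vector $w$. Put $\nu=\sinh2r\,o+\cosh2r\,w$. If $y$ lies on a side of $V$ at distance $s$ from $o$, then
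\[
\langle y,\nu\rangle=-\sinh2r\cosh s+\cosh2r\cos(\pi/n)\sinh s=-\sinh r\,\cosh(s-s_*),
\]
where $s_*>0$ and $\cosh s_*=2\cosh r$. So the equidistant curve $\{y\in\Pi:\langle y,\nu\rangle=-\sinh r\}$ lies in $V$ and is tangent to both sides at distance $s_*$ from $o$. It crosses the bisector at distance $r$ from $o$. Let $c_0$ be the $C^1$ curve formed by the arc between the points of tangency and the two rays of $\bd V$ beyond them.

Translation along $\ell$ identifies $\h^3$ with $\Pi\times\R$. The metric becomes $g_\Pi+f^2dz^2$, where $f(y)=-\langle y,o\rangle=\cosh d(y,o)$. For a curve $c\subset\Pi$ with unit normal $\mathbf n$, the principal curvatures of $c\times\R$ are, up to sign, the geodesic curvature of $c$ and $df(\mathbf n)/f$. Both vanish on the rays of $c_0$. On the arc, the geodesic curvature is $\tanh r$ and $\mathbf n=(\nu-\sinh r\,y)/\cosh r$. Since $\cosh r\le f\le2\cosh r$ there,
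\[
\frac{df(\mathbf n)}{f}=\tanh r\left(\frac{2\cosh r}{f}-1\right)\in[0,\tanh r].
\]
So both principal curvatures are bounded by $\delta_n$ in absolute value.

Near each junction, write $c_0$ as the graph of a nonnegative function over the side of $V$. Mollify this function, and patch with a cutoff where it is already smooth. The new curve is $C^1$-close to $c_0$, and its second derivative is close to an average of nearby values of the old one. Doing this symmetrically, we obtain a smooth curve $c$, symmetric in the bisector, which consists of an open arc in the interior of $V$ and two rays of $\bd V$. If the mollification is fine enough, the principal curvatures of $c\times\R$ lie in a compact subinterval of $(-\delta,\delta)$.

Fix $R$ so large that the arc lies in the $(R/2)$-neighbourhood of $\ell$, and that the $R$-neighbourhood of $\ell$ contains a ball of radius $2+\artanh\delta$ lying in the part of $V\times\R$ beyond $c\times\R$.

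\medskip
\noindent\textbf{Step 2: The manifold.}
We build a manifold with dihedral symmetry, like those used by Gromov and Thurston \cite{GT}. The dodecahedron has no prismatic 3- or 4-circuits. So by Andreev's theorem \cite{RHD}, any assignment of dihedral angles in $(0,\pi/2]$ with sum greater than $\pi$ at each vertex is realized by a compact hyperbolic dodecahedron. Let $Q_0$ have angle $\pi/n$ at one edge $e$ and right angles elsewhere. Let $A,B$ be the planes of the faces containing $e$, and let $a,b$ be the reflections in them. These generate a dihedral group $D$ of order $2n$. Let $E_1,E_2$ be the planes of the faces at the ends of $e$.

We enlarge $Q_0$ by Scott's method \cite{Scott}. The reflection group of $Q_0$ has a homomorphism to $\Z/2$ which kills $a$ and $b$ and no other generator. Call a mirror \emph{ordinary} if its reflection is not killed. An ordinary mirror contains no translate of $e$, so it is orthogonal to every other mirror that it meets. The ordinary mirrors cut $\h^3$ into translates of the compact polyhedron $DQ_0$.

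Let $Q$ be the intersection of the half-spaces containing $Q_0$ which are bounded by $A$, $B$, $E_1$, $E_2$, or an ordinary mirror at distance more than $R$ from $e$. Only finitely many ordinary mirrors separate points of $Q$ from $Q_0$, so $Q$ is a compact polyhedron. Its dihedral angles are $\pi/n$ at $e$ and $\pi/2$ elsewhere. Every face of $Q$ disjoint from $e$ is at distance more than $R$ from $e$.

Let $a,b,s_1,\dots,s_m$ be the reflections in the faces of $Q$. The group they generate maps onto $D\times(\Z/2)^m$, with the $s_i$ going to a basis of $(\Z/2)^m$. This map is injective on vertex stabilizers, so its kernel $\Gamma$ is torsion-free. The kernel also preserves orientation. Thus $M=\h^3/\Gamma$ is a closed orientable manifold. It is tiled by copies of $Q$, which are permuted simply transitively by $D\times(\Z/2)^m$.

Let $Z$ be the union of the copies indexed by $\langle b\rangle\times(\Z/2)^m$, and let $\theta=ba$. Then $Z$ is connected, and $Z,\theta Z,\dots,\theta^{n-1}Z$ tile $M$. Let $\hat A$ be the union of the $(\Z/2)^m$-translates of the face of $Q$ in $A$. It is a compact totally geodesic surface with geodesic boundary, fixed pointwise by $a$. We have $\bd Z=\hat A\cup b\hat A$ and $\hat A\cap b\hat A=\bd\hat A$. The $R$-neighbourhood of $\bd\hat A$ is a disjoint union of embedded tubes. Each tube is the quotient of the $R$-neighbourhood of $\ell$ by a pure translation, and meets $Z$ in the image of the wedge $V\times\R$.

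Choose a component $F$ of $\hat A$; it has nonempty boundary. Put $Y=F\cup bF$. This is a closed orientable surface, hyperbolic as the double of $F$. It has an isometric involution $\tau=b|_Y$ with fixed set $\bd F$.

In the tube about each component $\gamma$ of $\bd F$, replace the corner of $Y$ by the image of $c\times\R$. The result is a smooth $b$-invariant surface $S\subset Z$ with principal curvatures in $(-\delta,\delta)$. It differs from $Y$ by one annulus for each $\gamma$, which we call a \emph{rounded annulus}. The $n$ translates of this annulus under $\langle\theta\rangle$ bound a closed solid torus $\Delta_\gamma$ with core $\gamma$ and $n$ cusp curves.

\medskip
\noindent\textbf{Step 3: A lamination of $Y\times[-1,1]$.}
Let $G$ be the group of all lifts of $\mathrm{id}_Y$ and $\tau$ to $\h^2$. Let $\sgn:G\to\{\pm1\}$ be the orientation character, with kernel $G^+=\pi_1(Y)$. Let $\mathcal R$ be the set of reflections in $G$. Their axes are the components of the preimage of $\bd F$, so they are pairwise disjoint.

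The group $G$ acts on $\mathcal R$ by conjugation, and the $G^+$-orbits correspond to the components of $\bd F$. The stabilizer of $\sigma\in\mathcal R$ is $\langle\sigma\rangle\times\langle z_\sigma\rangle$, where $z_\sigma$ is a primitive translation along the axis of $\sigma$. The element $z_\sigma$ fixes no other member of $\mathcal R$.

The fundamental group of a closed orientable surface has a total order $<$ invariant under both left and right multiplication; see \cite[Theorem 3]{RW}. Fix such an order on $G^+$ and a reflection $\sigma_0$. Order $\mathcal R$ by
\[
\sigma\prec\sigma'\quad\Longleftrightarrow\quad\sigma\sigma_0<\sigma'\sigma_0 .
\]
For $g\in G^+$ we have
\[
(g\sigma g^{-1})\sigma_0=g\,(\sigma\sigma_0)\,(\sigma_0g^{-1}\sigma_0),\qquad(\sigma_0\sigma\sigma_0)\sigma_0=(\sigma\sigma_0)^{-1}.
\]
So $G^+$ preserves $\prec$, and every other element of $G$ reverses it. No two reflections $\sigma,\sigma'$ are consecutive, since $z_\sigma$ would then fix $\sigma'$.

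Choose $\lambda_\sigma>0$ with $\sum\lambda_\sigma=2$. Let $I_\sigma\subset[-1,1]$ be the open interval of length $\lambda_\sigma$ with left endpoint $-1+\sum_{\sigma'\prec\sigma}\lambda_{\sigma'}$. These intervals have disjoint closures and dense union. Let $T$ be the complement of their union. Let $g\in G$ map $I_\sigma$ affinely onto $I_{g\sigma g^{-1}}$, increasing or decreasing according to $\sgn(g)$. This extends to an action of $G$ on $[-1,1]$ by homeomorphisms preserving $T$. The stabilizer of either endpoint of $I_\sigma$ is exactly $\langle z_\sigma\rangle$.

We realize the suspension of this action with smooth leaves by means of a partition of unity; compare Calegari \cite{Calegari}. Choose a smooth compactly supported function $\chi\ge0$ on $\h^2$ with $\sum_{g\in G}\chi(gx)=1$, and put
\[
v(x,t)=\sum_{g\in G}\chi(gx)\,\sgn(g)\,(g\cdot t).
\]
Each map $t\mapsto\sgn(g)(g\cdot t)$ is an increasing homeomorphism of $[-1,1]$, and hence so is $v(x,\cdot)$. The functions $v(\cdot,t)$ are smooth and bounded in $C^2$ uniformly in $t$. Moreover
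\[
v(gx,g\cdot t)=\sgn(g)\,v(x,t).
\]
So the graphs of the $v(\cdot,t)$, for $t\in T$, descend to a lamination $\KK$ of $Y\times[-1,1]$. It contains $Y\times\{\pm1\}$ and is invariant under $\bar\tau(y,t)=(\tau y,-t)$.

The complement of $\KK$ has one component $E_\gamma$ for each component $\gamma$ of $\bd F$. The completion of $E_\gamma$ is $Y_\gamma\times[0,1]$, where $Y_\gamma=\h^2/\langle z_\sigma\rangle$ and the axis of $\sigma$ covers $\gamma$. If $x$ lies on this axis and $t$ is the midpoint of $I_\sigma$, then $\sigma$ fixes both $x$ and $t$, so $v(x,t)=0$. Thus $\gamma\times\{0\}\subset E_\gamma$. We can therefore choose a closed $\tau$-invariant tubular neighbourhood $N$ of $\bd F$ such that $N\times\{0\}$ misses $\KK$. Put
\[
O=(Y\times[-1,1])\setminus(N\times\{0\}).
\]
Then $\bar\tau$ acts freely on $O$, and $\KK/\bar\tau$ is a compact lamination in $O/\bar\tau$. The leaf corresponding to an endpoint of $I_\sigma$ is the annulus $\h^2/\langle z_\sigma\rangle$.

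\medskip
\noindent\textbf{Step 4: The lamination in $M$.}
Choose a diffeomorphism $\iota:Y\to S$ with $\iota\tau=b\iota$ which maps $N$ onto the union of the closed rounded annuli and maps $F\setminus N$ into $F$. Let $\mathbf n$ be the unit normal to $S$ pointing into $Z$ and away from the $\Delta_\gamma$. Put
\[
\Phi(y,t)=\exp\bigl(\eta t\,\mathbf n(\iota y)\bigr).
\]
For small $\eta\in(0,1)$, this embeds $Y\times[-1,1]$ in $M$, and maps $Y\times(0,1]$ into the interior of $Z$ and off the $\Delta_\gamma$.

We have $b\Phi(y,t)=\Phi(\tau y,t)$ for all $y$. For $y\in F\setminus N$ we also have $a\Phi(y,t)=\Phi(y,-t)$. Hence
\begin{equation}\label{glue}
\theta\,\Phi(y,-t)=\Phi(\tau y,t)\qquad\text{for }y\in F\setminus N.
\end{equation}
Let
\[
\hat O=\bigcup_{j=0}^{n-1}\theta^j\,\Phi\bigl(O\cap\{t\ge0\}\bigr).
\]
The $n$ pieces meet only at $t=0$, where they are identified by \eqref{glue}. Since \eqref{glue} holds for all $t$, the rule $\theta^j\Phi(y,t)\mapsto[(y,t)]$, for $t\ge0$, defines a smooth $n$-sheeted covering $q:\hat O\to O/\bar\tau$. Its local inverses are restrictions of the maps $\theta^j\Phi$.

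Define $\LL=q^{-1}(\KK/\bar\tau)$. This is a compact lamination in $M$. Locally, each leaf is the normal graph of a function $\eta\,v(\cdot,t)$ over some $\theta^jS$. These functions tend to zero in $C^2$, uniformly in $t$, as $\eta\to0$. So for small $\eta$ the principal curvatures of $\LL$ lie in $(-\delta,\delta)$.

\medskip
\noindent\textbf{Step 5: The complementary regions.}
The set $X=\hat O\cup\bigcup_\gamma\Delta_\gamma$ is a compact submanifold bounded by the closed leaves $\theta^j\Phi(Y\times\{1\})$. The complementary regions of $\LL$ are of two kinds.

\smallskip
\emph{Regions inside $X$.} There is one for each $\gamma$, namely
\[
C_\gamma=\Delta_\gamma\cup q^{-1}\bigl((E_\gamma\cap O)/\bar\tau\bigr).
\]
Take a $\tau$-invariant annular neighbourhood of $\gamma$ slightly larger than the corresponding component of $N$, and lift it to a neighbourhood of the core of $Y_\gamma$. Cut the completion $Y_\gamma\times[0,1]$ of $E_\gamma$ along the two vertical annuli over the boundary of this neighbourhood.

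The two outer pieces are copies of $S^1\times[0,\infty)\times[0,1]$, and $\bar\tau$ exchanges them. The fundamental group of their quotient is generated by a curve in $(F\setminus N)\times\{0\}$ parallel to $\gamma$, and $\Phi$ lifts this curve to a closed curve. So the outer pieces lift to $n$ copies of $S^1\times[0,\infty)\times[0,1]$.

The middle piece lifts to a thickening of the $n$ rounded annuli and of their short extensions into the surfaces $\theta^jF$. Together with $\Delta_\gamma$ it forms a solid torus, to which the $n$ outer pieces are attached along disjoint longitudinal annuli. Thus the completion of $C_\gamma$ is the product of an ideal $n$-gon and a circle. This is not an interval bundle, as it has $n\ge3$ boundary components. Its boundary leaves are finite covers of the annular leaves of $\KK/\bar\tau$ found in Step 3, so they are annuli.

\smallskip
\emph{Components of $M\setminus X$.} Such a region has compact closure. For some $j$, it contains the interior of the connected set obtained from $\theta^jZ$ by removing the $\Delta_\gamma$ and the collar $\theta^j\Phi(Y\times[0,1])$. By the choice of $R$, a lift $U$ of the region contains a point $x$ at distance more than $\artanh\delta$ from $\bd U$.

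Suppose that the region is an interval bundle. Then $\bd U$ has at most two components. By Lemma \ref{convex}, the closed $(\artanh\delta)$-neighbourhood of each component of $\h^3\setminus U$ is convex, and it misses $x$. So $\h^3\setminus U$ lies in the union of two closed half-spaces which miss $x$. Seen from $x$, each covers less than a hemisphere at infinity. Hence $U$ contains points arbitrarily far from $\bd U$, contradicting compactness.

\smallskip
Thus no complementary region of $\LL$ is an interval bundle, and $\LL$ has all the required properties.\hfill$\Box$

\end{document}
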